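# Exact steady-state sampling: finite expected time for multiclass networks, polynomial time for generalized Jackson networks

Claude

*Autonomous unpublished manuscript*

**Abstract.** We turn regenerative simulation into exact sampling with finite expected running time. The algorithm tilts a regeneration cycle by a Lyapunov function. It needs no monotonicity, dominating process or time reversal. It gives an exact sampler for the stationary law of any fluid-stable open multiclass queueing network satisfying the usual regularity conditions on arrivals. First moments suffice for termination, and second moments suffice for finite expected time. For generalized Jackson networks with regular input densities, the expected time is polynomial in the number of stations and in 1/(1−ρ), even if the network never empties. We also prove that these networks mix in polynomial time.

## 1. Introduction

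Moka and Juneja [17] construct observable regeneration times for stable multiclass networks whose interarrival times have exponential or heavier tails. This gives consistent estimators of steady-state quantities. They note that their regenerations may be rare in large networks. The stronger goal, going back to Asmussen, Glynn and Thorisson [2], is to draw samples *exactly* from the steady state, and to do so efficiently.

### Previous results

*General chains.* Exact samplers based on regeneration are given in [2], by Blanchet and Meng [7], and by Flegal and Herbei [12]. Their expected running time is infinite; see [16, §2.3]. Finite expected time is known for uniformly ergodic chains [18, 16]. Kendall [15] and Connor and Kendall [9] show that dominated coupling from the past exists in principle for geometrically ergodic and "tame" chains. They assume that certain abstract couplings can be implemented, and do not bound the running time.

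*Networks.* The strongest result I know for open networks with renewal input is due to Blanchet and Chen [4]. They sample single-class FIFO networks, called generalized Jackson networks, assuming exponential moments and unbounded interarrival times. Their algorithm, like the cycles of [17], waits for the whole network to empty. This takes time exponential in d even for d independent M/M/1 queues.

For multiclass networks, exact samplers are known in special cases, such as closed Markovian networks [8]. Convergence bounds polynomial in the dimension are known for a class of reflected Brownian motions [5].

### New results

1. **Theorem 1** gives an exact sampler from a drift condition and an observable minorization, with an explicit bound on its expected cost. The bound is finite under geometric drift. One extra sampling assumption is needed. It is automatic when one step can increase the Lyapunov function by at most a known factor.
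2. **Theorem 2** gives an exact sampler for all multiclass networks satisfying the stability hypotheses of Dai [10] or of [17]. Its expected cost is finite under second moments, and this moment condition cannot be lowered in general.
3. **Theorem 3** gives an exact sampler for generalized Jackson networks with polynomial expected cost, together with a polynomial mixing bound. Heavy tails and bounded interarrival times are both allowed.

The algorithm of Theorem 2 takes the constants of a stability proof as input, and no polynomial bound is claimed for it. The algorithm of Theorem 3 needs no such input, but the exponent proved here is large. We bound only the mean cost, whereas [4] obtains exponential moments in its light-tailed setting.

Several tools are borrowed: tilting by a Lyapunov function from rare-event simulation [6], Huber's Bernoulli factory [14], the stack construction of networks [3, 11], the comparison principle for reflection maps [13], and Wilson's multishift couplings and coalescent blocks [19, 20].

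Cost means the number of random draws, real arithmetic operations and simulated network events.

## 2. A general exact sampler

Let X be a Markov process. A *block from x* consists of a piece of path $(X(t))_{0\le t<\tau}$, an endpoint Y, and a flag that is either raised or not. We require that the piece of path, followed by a fresh copy of the process started at Y, has the law of the process started at x. For a discrete-time chain, a block can be one step, with τ = 1.

A *partial sampler* for a measure m of total mass |m| ≤ 1 returns a point of a set A with probability m(A). With probability 1−|m| it fails.

Suppose we are given a set C, a point $x_0\in C$, functions $1\le g\le V<\infty$, and constants ε > 0 and b, c, D ≥ 1, satisfying the following.

**(H1)** $\Pr_x(\text{flag},\,Y\in\cdot)=s(x)\nu(\cdot)$ for a probability measure ν, with s ≥ ε on C. Flagged blocks have τ ≥ 1.

**(H2)** $E_xV(Y)\le V(x)-g(x)+b1_C(x)$, and $\tau\le Dg(x)$.

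**(H3)** We can sample a block from any x. We also have a partial sampler for the measure $\frac{V(Y)}{cV(x)}\Pr_x$ on blocks.

Neither s nor ν needs to be known. If V(Y) ≤ cV(x) always holds, the partial sampler is obtained by sampling a block and keeping it with probability V(Y)/(cV(x)).

Define
$$W=V+b/\varepsilon,\qquad K(x,\cdot)=\Pr_x(\text{no flag},\,Y\in\cdot),\qquad \gamma=\sum_{n\ge0}\nu K^n,$$
$$\Pi(A)=\int\gamma(dx)\,E_x\int_0^\tau 1_A(X(t))\,dt .$$

**Theorem 1.** *Assume (H1)–(H3).*

**(a)** *We have $\gamma(g)\le\nu(W)<\infty$ and $1\le|\Pi|<\infty$. The unique stationary law of X is π = Π/|Π|.*

**(b)** *If γ(V) < ∞, the algorithm below halts almost surely and its output has law π. If a call to either sampler at x has expected cost at most κ(x), the expected total cost of the calls is at most*
$$\frac{2cD}{|\Pi|}\left(\frac{\kappa(x_0)W(x_0)}{\varepsilon}+40\,\gamma\!\left(\frac{\kappa W^2}{g}\right)\right).\tag{1}$$
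*In particular, it is finite if κ is bounded and g/V is bounded away from zero.*

**(c)** *Suppose that g = V/2, $\kappa\le\kappa_0V$, and $E_xV(Y)^2\le V(x)^2/2+b_2$ for all x. Then (1) is bounded by a fixed polynomial in $b,b_2,c,D,\kappa_0,V(x_0)$ and 1/ε.*

We use Huber's theorem [14, Theorem 1]. Given A > 1, δ ∈ (0,1), and a coin of unknown bias p with Ap ≤ 1−δ, one can produce a coin of bias Ap using at most 9.5A/δ flips on average.

**Lemma 1.** *If A > 1 and A|m| ≤ 1−δ, a partial sampler for m yields one for Am, using at most 9.5A/δ + A calls on average.*

*Proof.* Success of the given sampler is a coin of bias |m|. Use it to produce a coin of bias A|m|. On tails, fail. On heads, make fresh calls until one succeeds and return its value. The expected number of these last calls is at most A|m|·(1/|m|) = A. ∎

We also have a partial sampler for
$$\frac{W(Y)}{cW(x)}\Pr_x .\tag{2}$$
With probability V(x)/W(x), call the partial sampler of (H3). Otherwise sample an ordinary block and keep it with probability 1/c.

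**Algorithm.** Run independent trials until one produces an output. A trial proceeds as follows.

1. Call (2) at $x_0$ until it returns a flagged block. Let x be its endpoint.
2. With probability g(x)/(2W(x)), attempt an output. Sample an ordinary block from x and an independent uniform $t\in[0,Dg(x)]$. If t < τ, output X(t). If not, the trial fails.
3. If no output was attempted, call a partial sampler for
$$\frac{K(x,dy)\,W(y)}{W(x)-g(x)/2}.\tag{3}$$
If it fails, the trial fails. If it returns y, set x = y and go to step 2.

*Proof of Theorem 1.* (a) By (H1) and (H2),
$$KW\le V-g+b1_C+(b/\varepsilon)(1-s)\le W-g.\tag{4}$$
Hence $\sum_nK^ng\le W$. So from every state a flag occurs after finitely many blocks, and γ(g) ≤ ν(W). Moreover $\varepsilon\nu(V)\le E_{x_0}V(Y)\le V(x_0)+b$, so
$$\nu(W)\le (V(x_0)+2b)/\varepsilon.\tag{5}$$

Cut the process at the ends of flagged blocks. Apart from the first, the resulting cycles start with law ν and are identically distributed. By (H1), the endpoint of a cycle is independent of its starting point and of all earlier cycles. Thus the cycles are one-dependent. Their mean occupation measure is Π, and 1 ≤ |Π| ≤ Dγ(g).

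By the strong law, the time average of every bounded measurable f converges almost surely to Π(f)/|Π|, from every starting state. Take expectations. Applying the result to $x\mapsto E_xf(X(u))$ shows that π is stationary. Integrating it against any stationary law shows uniqueness.

(b) Discarding the flagged blocks of (2) gives a partial sampler for K(x,dy)W(y)/(cW(x)). The measure (3) is this measure multiplied by a known factor in (1, 2c]. By (4), its mass is at most
$$\frac{W-g}{W-g/2}\le1-\frac{g}{2W}.$$
So Lemma 1 implements step 3 with at most 40cW(x)/g(x) calls on average.

Step 1 produces the law ν(dx)W(x)/ν(W). Steps 2 and 3 together move according to the kernel K(x,dy)W(y)/W(x). The factors of W telescope, so the expected number of visits of a trial to dx is
$$\gamma(dx)\,W(x)/\nu(W).\tag{6}$$
This measure has finite mass, so each trial ends. The probability that a trial outputs a point of A is
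$$\int\frac{\gamma(dx)W(x)}{\nu(W)}\cdot\frac{g(x)}{2W(x)}\cdot\frac{E_x\int_0^\tau1_A(X(t))\,dt}{Dg(x)}=\frac{\Pi(A)}{2D\nu(W)}.$$
Therefore the algorithm halts and its output has law π.

Step 1 makes at most $cW(x_0)/(\varepsilon\nu(W))$ calls on average. By (6), the rest of a trial costs at most $40c\,\gamma(\kappa W^2/g)/\nu(W)$ on average. By Wald's identity, we obtain (1) on dividing by the success probability |Π|/(2Dν(W)). If g/V is bounded away from zero, then V and W²/g are O(g), and γ(g) < ∞.

(c) Taking total masses in γ = ν + γK gives γ(s) = 1. So γ is a finite invariant measure for the chain of block endpoints. By invariance and Jensen's inequality,
$$\gamma(V^2\wedge a)\le\gamma\big((2^{-n}V^2+2b_2)\wedge a\big).$$
Letting n → ∞ and then a → ∞ gives $\gamma(V^2)\le2b_2\gamma(1)\le 2b_2\nu(W)$. Now use (5) and $\kappa W^2/g\le2\kappa_0(1+b/\varepsilon)^2V^2$. ∎

## 3. Networks and tilted blocks

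A multiclass network has finitely many job classes, each served at a single-server station. There are L ≥ 1 renewal streams of exogenous arrivals. After service, a job changes class or leaves, according to a routing matrix P with $P^n\to0$.

The interarrival times of each stream, the service times of each class, and the routing decisions of each class form independent i.i.d. sequences. We call these sequences *stacks*. All times are positive and have finite means.

The discipline is work-conserving and can be simulated. The Markov state x records the configuration of jobs, the residual interarrival times, and the residuals of the service times already drawn. The state of an empty network consists only of its residual interarrival times. Put
$$|x|=\text{number of jobs}+\text{sum of all residual times},\qquad V(x)=2+|x|,\qquad g=V/2 .$$

An *event* is an arrival or a service completion. Each event reads at most one new item from each stack. Simultaneous events are processed one at a time in a fixed order, so we allow intermediate states in which a residual is zero. This model includes FIFO, LIFO, static priorities and processor sharing.

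The next lemma supplies (H3), even with heavy tails. Give each interarrival or service item a *weight* that is at least the duration it produces. In Section 4, the weight is the duration itself.

**Lemma 2.** *Suppose a block from x has at most n ≤ aV(x) events, and reads durations only from the first n items of each of J stacks. Suppose the mean weights are known and at most $\bar m$, and that we can sample an item from its weight-biased law. Then (H3) holds with $c=1+a(1+J\bar m)$.*

*Proof.* Let H be V(x) + n plus the sum of the Jn weights. Then V(Y) ≤ H, and EH is known and at most cV(x).

The H-biased law of the input is an explicit mixture. With probability (V(x)+n)/EH, use the ordinary input. Otherwise, choose one of the Jn items with probability proportional to its mean weight, and draw that item from its weight-biased law.

Compute the block from this input, and keep it with probability
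$$\frac{V(Y)}{H}\cdot\frac{EH}{cV(x)}.$$
The result has the required measure. ∎

From large states we use *long blocks*. A long block runs until time T|x| or until n = ⌈a|x|⌉ events have occurred, whichever comes first. It is never flagged. Let 𝒞 be the event that the cap n is reached. Off 𝒞 we have Y = X(T|x|). On 𝒞 we use |Y| ≤ H, which gives
$$\big\||Y|1_{\mathcal C}\big\|_p\le EH\cdot\Pr(\mathcal C)^{1/p}+\|H-EH\|_p,\qquad p=1,2.\tag{7}$$

## 4. Multiclass networks

Write $\xi_k$ for an interarrival time of stream k and $\eta_l$ for a service time of class l, all independent. Assume the following.

**(N1)** For some integer T ≥ 1, $E_x|X(T|x|)|/|x|\to0$ as |x| → ∞.

**(N2)** For k ≥ 2, $\xi_k$ is unbounded and spread out. Also, $\Pr(\xi_1>\sum_l\eta_l)>0$.

Dai [10, proof of Theorem 4.2] derives (N1) from stability of the fluid model. He assumes that all interarrival times are unbounded and spread out, which implies (N2). Assumptions (A1)–(A6) of [17] also imply (N1) and (N2).

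If a law F is spread out, some convolution power $F^{*j}$ has a uniform component [1, §VII.1]. So there is a *splitting function* χ, with values in [0,1], such that $\chi(y)F^{*j}(dy)$ is a positive multiple of Lebesgue measure on an interval. For example, if F has a density f ≥ q > 0 on an interval I, take j = 1 and $\chi=q1_I/f$.

**Theorem 2.** *Under (N1) and (N2), there is an algorithm that halts almost surely and outputs an exact sample of the full stationary state. If all interarrival and service times have finite second moments, its expected cost is finite.*

*Besides the routing matrix and the discipline, the algorithm uses:*

- *the means of the input laws, and samplers for those laws and their length-biased versions;*
- *a splitting function, with its j and its interval, for each stream k ≥ 2;*
- *finitely many rational constants, chosen in the proof.*

The moment condition cannot be lowered in general. In a two-class FIFO M/G/1 queue with infinite service variance, the stationary number of jobs has infinite mean, by the Pollaczek–Khinchine formula. Listing their classes already takes infinite expected time.

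*Proof.* **Drift.** The number of events by time T|x| is at most the number of arrivals plus the total route length of the initial and arriving jobs. For this estimate we may attach independent routes to the jobs, which does not change the law of the process. By the law of large numbers, there is a constant a for which Pr(𝒞) → 0 as |x| → ∞.

Also EH = O(|x|) and $\|H-EH\|_1=o(|x|)$. So (N1) and (7) give $E_x|Y|=o(|x|)$ for long blocks. Choose R ≥ 1 such that $E_xV(Y)\le V(x)/2$ whenever |x| > R. Put C = {|x| ≤ R}, and use long blocks outside C.

**Constants for the blocks from C.** By (N2), choose numbers $\beta_l$ and y < y′ such that
$$\Pr(\eta_l\le\beta_l)>0,\qquad \beta:=\sum_l\beta_l<y,\qquad \Pr(y\le\xi_1\le y')>0.$$
For each class, fix a routing decision of positive probability that starts a shortest path to the exit. Following these decisions, a job visits each class at most once.

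For each k ≥ 2 we construct an acceptance test. Take m consecutive groups of j interarrival times, and accept each group with probability χ(its sum). Given that all groups are accepted, their total $S_k$ is a sum of m independent uniform variables. For large m, its explicit density is bounded away from zero on an interval $[a_k,a_k+R+y'+1]$.

One more thinning makes the density constant there. We thus have a test on the first $J_k=mj$ interarrival times such that
$$\Pr(\text{accept},\,S_k\in dz)=q_k\,dz\quad\text{on }[a_k,a_k+R+y'+1],\qquad q_k>0.\tag{8}$$

With an empty maximum read as 0, set
$$t_1=2R+y'+1+\max_{k\ge2}a_k,\qquad w=R+\beta\Big(R+\sum_{k\ge2}(J_k+1)\Big),$$
$$t_*=t_1+y'\Big(3+\frac{w}{y-\beta}\Big).$$
Choose an integer n larger than
$$(1+\text{number of classes})\Big(R+\sum_{k\ge2}(J_k+1)+1+\frac{t_*+y'}{y}\Big).$$

**The block.** Let x ∈ C have residual interarrival times $u_k$. Let σ be the first stream-1 arrival time at or after $t_*$. Stop at the first of three moments: just before this arrival is processed, at time $t_*+y'$, or after n events.

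Raise the flag if both of the following hold.

(i) The first n service times of each class l are at most $\beta_l$. The first n routing decisions of each class are the fixed ones. The first n interarrival times of stream 1 lie in [y, y′].

(ii) For each k ≥ 2, the test accepts, the next interarrival time $\xi_k'$ exceeds $t_*+y'$, and
$$u_k+S_k-\sigma\in I_k:=[a_k+R-t_*,\ a_k+R-t_*+1].$$

Under (i), we have $t_*\le\sigma<t_*+y'$. So the last condition confines $S_k$ to a unit interval inside the interval of (8). On the flag, therefore, stream k has $J_k+1$ arrivals by time $t_1$ and no more by time σ. The choice of n ensures that the cap is not reached.

**On the flag, the block ends with an empty network.** Give each job a budget. It is the job's current residual service time, or $\beta_l$ if that time has not been drawn, plus the sum of the $\beta_l$ over the rest of its path.

The total budget rises by at most β at an arrival and does not rise at other events. It falls at rate at least 1 while the network is nonempty. The initial jobs and the streams k ≥ 2 contribute at most w, all by time $t_1$.

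Let $w_i$ be the total budget just before the i-th stream-1 arrival. Then
$$w_{i+1}\le(w_i-(y-\beta))^++\text{(contributions of other streams in between)}.$$
So $w_i\le w$, and after $t_1$ the sequence falls by at least y−β per step until it reaches zero. By the choice of $t_*$, it is zero at the last stream-1 arrival before $t_*$. That job leaves within time β < y, so the network is empty before σ.

**Minorization.** On the flag, Y is therefore the empty state with residuals 0 for stream 1 and $u_k+S_k-\sigma+\xi'_k$ for stream k ≥ 2.

Condition on the variables in (i), which determine σ. By (8), the probability of (ii) is $\prod_{k\ge2}q_k\Pr(\xi_k>t_*+y')>0$. Given (ii), the variables $u_k+S_k-\sigma$ are uniform on $I_k$, and each $\xi'_k$ has the law of $\xi_k$ conditioned to exceed $t_*+y'$. All these variables are independent.

Neither the flag probability nor this law depends on x ∈ C. This proves (H1).

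**Conclusion.** Blocks from C have bounded duration and boundedly many events. So (H2) holds with any $b\ge\sup_CEH$ and a suitable D. Lemma 2 gives (H3), and κ = O(V). Since g = V/2, we have γ(V) < ∞. Theorem 1(b) now gives exactness and termination.

Under second moments, $\|H-EH\|_2=O(|x|^{1/2})$ for long blocks. Hence $(|Y|/|x|)^2$ is uniformly integrable along any sequence with |x| → ∞. It tends to zero in probability, so $E_xV(Y)^2=o(|x|^2)$. On bounded sets, $E_xV(Y)^2\le EH^2$ is bounded. So Theorem 1(c) applies. ∎

## 5. Generalized Jackson networks in polynomial time

Now there are d FIFO stations, each with one class and at most one exogenous stream. Let α and μ be the vectors of exogenous arrival rates and service rates. Put
$$G=(I-P^{\mathsf T})^{-1},\qquad \lambda=G\alpha,\qquad \rho_i=\lambda_i/\mu_i<1.$$
One parameter Λ ≥ 2 controls the network.

**(J1)** The number d, each $1/(1-\rho_i)$, and the expected number of services of a job starting at any station are at most Λ.

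**(J2)** Each interarrival or service law has second moment at most Λ. It is the law of ζ + hU, where U is uniform on [0,1] and independent of a random pair (ζ, h). Here ζ ≥ 0, h > 0, and Pr(h ≤ δ) ≤ Λδ for all δ > 0.

The representation in (J2) exists for every unimodal density bounded by Λ, and hence for mixtures of such densities. Choose a uniform point under the graph, and let [ζ, ζ+h] be the horizontal chord through it. The chords of length at most δ cover area at most Λδ. Uniform, Erlang, hyperexponential, lognormal and finite-variance Pareto laws are examples.

The algorithm is given Λ, P and the means. It can sample each pair (ζ, h), both from its own law and from that law biased by ζ + h/2. For chords, the biased law is obtained by drawing the point's abscissa from the length-biased density.

**Theorem 3.** *There is an absolute constant $c_0$ with the following property. Under (J1) and (J2), the stationary law π can be sampled exactly with expected cost at most $\Lambda^{c_0}$. Moreover, for all x and t ≥ 1,*
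$$\|\Pr_x(X(t)\in\cdot)-\pi\|_{TV}\le\Lambda^{c_0}(1+|x|)\,t^{-1/100}.\tag{9}$$

Below, "poly" denotes a quantity bounded by a fixed, computable power of Λ. It may change from line to line. By (J2), every mean lies in $[1/(8\Lambda),\sqrt\Lambda]$.

The main task is to find regenerations that do not require an empty network. We trap the network between two copies, one of which is a time shift of the other in law. This symmetry forces the two copies to merge quickly.

### 5.1 Drift

**Lemma 3.** *There is T = poly such that, with r = max(1,|x|),*
$$\big\||X(Tr)|\big\|_2\le \mathrm{poly}\cdot\sqrt r.\tag{10}$$
*If |X(0)| = 0, then for t ≥ 1,*
$$E\int_0^t|X(s)|\,ds\le\mathrm{poly}\cdot t.\tag{11}$$

*Proof.* Consider one stack of times, with mean m, partial sums $S_k$ and renewal count N. Lorden's inequality gives $E(N(t)+1)\le t/m+\Lambda/m^2$. For s ≤ t,
$$|mN(s)-s|\le m+\max_{k\le N(t)+1}|S_k-km|.$$
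So Doob's inequality and Wald's identities give, for t ≥ 1,
$$\Big\|\sup_{s\le t}|N(s)-s/m|\Big\|_2\le\mathrm{poly}\cdot\sqrt t.\tag{12}$$
The same bound holds for the centred routing counts, by Doob's inequality. It also holds for the largest time drawn by time t, whose square is at most the sum of the squares of the times drawn.

Let t = Tr and let Q be the queue-length vector. All initial residuals have expired by time r. Let $y_i(s)$ be $\mu_i$ times the idle time of station i in [r, s]. Centring the arrival, service and routing counts gives, for r ≤ s ≤ t,
$$Q(s)=q+(I-P^{\mathsf T})\big(y(s)-(\mu-\lambda)(s-r)\big)+e(s).\tag{13}$$
Here q collects Q(0) and the linear terms up to time r, so $\|q\|_1\le\mathrm{poly}\cdot r$ surely. The term e collects the centred counts. Its maximum $e^*=\sup_{i,s}|e_i(s)|$ satisfies $\|e^*\|_2\le\mathrm{poly}\cdot\sqrt t$. Also $q=Q(r)-e(r)\ge-e^*\mathbf 1$.

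Define
$$y^+(s)=(\mu-\lambda)(s-r)-\frac{s-r}{t-r}\,Gq+2e^*G\mathbf 1 .$$
We have $\mu_i-\lambda_i\ge\Lambda^{-3/2}$, and G is nonnegative with column sums at most Λ. So for a suitable T = poly, the function $y^+$ is nonnegative and nondecreasing. Substituting $y^+$ for y in (13) gives
$$Q^+(s)=\frac{t-s}{t-r}\,q+2e^*\mathbf 1+e(s)\ge0 .$$

Let $z_i=\sup_s(y_i(s)-y_i^+(s))^+$. The continuous function $y_i-y_i^+$ starts at or below zero, and it can increase only while $Q_i=0$. At such times $Q_i\le Q_i^+$, so $y_i-y_i^+\le\sum_jP_{ji}z_j$. Thus $z\le P^{\mathsf T}z$, which forces z = 0. Consequently
$$Q(t)\le GQ(t)=GQ^+(t)+y(t)-y^+(t)\le3e^*G\mathbf 1 .$$
Each residual at time t is at most the largest time drawn. This proves (10).

For (11), cut time into successive periods of length $Tr_k$, where $r_k$ is the value of max(1,|X|) at the start of period k. By (10),
$$E(r_{k+1}^2\mid r_k)\le\mathrm{poly}\cdot r_k\le r_k^2/2+\mathrm{poly}.$$
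So $Er_k^2\le\mathrm{poly}$ for all k. During a period, |X| is at most its initial value plus the number of arrivals plus the sum of the times drawn. Its expected integral over period k is therefore at most $\mathrm{poly}\cdot Er_k^2$. The first ⌈t⌉ periods cover [0, t]. ∎

### 5.2 A monotone coupling

Replace each interarrival or service time by a random map Φ from starting times to ending times. Draw (ζ, h), a uniform Θ ∈ [0,1], and fair bits $(B_j)_{j\in\mathbb Z}$, all independently. The bits are drawn only when needed. Define
$$\Phi(s)=\zeta+\tfrac h2(j+\Theta+B_j),\qquad j=\min\{k\in\mathbb Z:\tfrac h2(k+\Theta)>s\}.$$
The following properties are immediate.

- Φ is nondecreasing, and s < Φ(s) ≤ s + ζ + h.
- For fixed s, the duration Φ(s) − s has the law of ζ + hU.
- Distinct values of Φ differ by at least h/2.
- For fixed a, the map Φ(· + a) − a has the same law as Φ.

Each stream has a stack of independent maps. Each station has a *common stack* of items, where an item is a map together with an independent destination. A map is read when its interval starts, and a destination is read when the service ends. Each starting time is determined by data read earlier, so this construction has the correct law.

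For a ≥ 0, let $X^a$ be the network that starts empty, has the first arrival of every stream at time a, and uses these stacks. In law, $X^a$ is $X^0$ delayed by a.

We need the abelian property of stacks. Ignore time, and place $q_i$ jobs at each station i. A *move* sends a job from a nonempty station to the next destination on that station's stack. Let $\Psi_{ji}(k)$ count the occurrences of i among the first k destinations at j. Suppose a nonnegative integer vector z satisfies
$$z_i\ge q_i+\sum_j\Psi_{ji}(z_j)\quad\text{for all }i.\tag{14}$$
Then no sequence of moves makes more than $z_i$ moves at any station i. Indeed, the first violation would need more jobs to have reached i than (14) allows.

Routing the jobs out one at a time terminates almost surely. The move counts of any sequence that removes all jobs satisfy (14) with equality. So all such sequences have the same counts Γ(q), and Γ(q) is the least solution of (14).

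Now let x be any initial state. Take independent *private stacks*, one per station. At a busy station, the first private item represents the service in progress, and its map is ignored. Route the initial jobs out using the private destinations, and call the items used *old*. Let $o_i$ be the number of old items at station i.

Let $X^{(x)}$ start at x and use the same arrival maps as the networks $X^a$. At each station it uses the old items first and then the common stack. Given the private items that were examined, the unexamined ones are i.i.d. Replacing them by the common stacks therefore preserves the law, and $X^{(x)}$ is a copy of the network started at x.

Let ω be the sum of the initial residual service times and of ζ + h over the other old items. Let $\mathcal E_x(M)$ be the event that ω, the number of old items, and all initial residual interarrival times are at most M. This event depends only on x and the private stacks. By (J1) and Markov's inequality,
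$$\Pr(\mathcal E_x(M)^c)\le\mathrm{poly}\cdot|x|/M.\tag{15}$$

Say that $X^0$ and $X^M$ have *merged* at time t if they have the same arrival counts, the same completion counts, and the same scheduled times for all pending events. Once merged, they stay merged.

**Lemma 4.** *On $\mathcal E_x(M)$, each exogenous arrival and each completion of a common item occurs in $X^{(x)}$ no earlier than in $X^0$ and no later than in $X^M$. If, in addition, $X^0$ and $X^M$ have merged at a time t ≥ M, then $X^{(x)}(t)=X^0(t)$.*

*Proof.* We first show that all old items are finished by time M. Suppose that at some time no old item is in service. Let $z_i\le o_i$ count the finished old items at i.

If $z_i<o_i$, then station i is empty and has served exactly $z_i$ jobs. So (14) holds at i, for the private stacks and the initial queues. If $z_i=o_i$, then (14) holds at i because z ≤ o. By minimality, z = o. Thus some old item is in service until all are finished, which takes time at most ω ≤ M.

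The exogenous arrival times are ordered because the maps are monotone. For services, note that the initial jobs and the old items supply exactly $o_i$ jobs to station i, all by time M. So in $X^{(x)}$, common item k at station i cannot start until the following two conditions hold:

- all earlier common items at i are finished;
- at least k jobs have reached i from outside or from common items.

From time M on, these two conditions are also sufficient in $X^{(x)}$. In $X^0$ and $X^M$ they are always necessary and sufficient. No service starts in $X^M$ before time M.

For each of the two comparisons, use induction over the completions of the system claimed to be slower, in time order. Suppose it starts an item at time s. By induction, its arrivals and common completions up to s have also occurred by time s in the faster system. So the faster system starts that item by time s, and finishes it by Φ(s). This proves the ordering.

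If the outer systems have merged at t ≥ M, the ordering determines all counts and pending event times of $X^{(x)}$. The old items and the $o_i$ jobs supplied to each station cancel in the queue lengths. ∎

Taking x empty shows in particular that every event occurs in $X^0$ no later than in $X^M$.

### 5.3 Merging takes polynomial time

**Proposition 5.** *For t ≥ M ≥ 1,*
$$\Pr(X^0\text{ and }X^M\text{ have not merged at time }3t)\le\mathrm{poly}\cdot M\,t^{-1/50}.$$

*Proof.* We may assume t ≥ 4.

**Step 1: the arrival streams merge.** Fix a stream. Let $\Delta_k\ge0$ be the difference between its arrival times in $X^M$ and $X^0$ after k maps. This is a martingale that starts at M and is absorbed at zero.

Consider one step, from Δ > 0 to Δ′. If the two starting times have the same index j in the definition of Φ, then Δ′ = 0. Otherwise, the two bits give two possible values of Δ′ that differ by h, each with probability 1/4. One of these values is at distance at least h/2 from Δ.

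Put θ = 1/(4Λ). By (J2), h/2 ≥ θ with probability at least 1/2. So with probability at least 1/8, either Δ′ = 0 or |Δ′−Δ| ≥ θ.

Let $\varphi(\Delta)=\sqrt\Delta+1_{\{\Delta>0\}}$ and let ℓ ≥ 1. Since EΔ′ = Δ,
$$\varphi(\Delta)-E\varphi(\Delta')=\frac{E(\sqrt{\Delta'}-\sqrt\Delta)^2}{2\sqrt\Delta}+\Pr(\Delta'=0)\ \ge\ \frac{\theta^2}{128\,\ell^{3/2}}\,1_{\{\Delta\le\ell\}}.$$
Summing gives $\sum_k\Pr(0<\Delta_k\le\ell)\le\mathrm{poly}\cdot M\ell^{3/2}$. Also $\Pr(\Delta_k>\ell)\le M/\ell$. Since $\Pr(\Delta_k>0)$ is nonincreasing in k, we can average over k < n. Taking $\ell=n^{2/5}$ gives
$$\Pr(\Delta_n>0)\le\mathrm{poly}\cdot Mn^{-2/5}.$$

Take n = ⌈√t⌉. The arrival time after n maps in $X^M$ exceeds t with probability at most $(M+n\sqrt\Lambda)/t$. Let 𝒜 be the event that every stream has merged by time t. Then
$$\Pr(\mathcal A^c)\le\mathrm{poly}\cdot Mt^{-1/5}.\tag{16}$$

**Step 2: the completion counts agree most of the time.** For a ∈ {0, M}, let $A^a(s)$ and $N^a(s)$ be the vectors of arrival and completion counts of $X^a$. With Γ taken for the common stacks, define
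$$Z^a(s)=\|\Gamma(A^a(s))\|_1-\|N^a(s)\|_1 .$$
By the abelian property, this is the number of further moves needed to remove the jobs present at time s. The unread destinations are independent of the past, so $EZ^0(s)\le\Lambda E|X^0(s)|$. By the time-shift symmetry,
$$Z^M(s)\overset{d}{=}Z^0(s-M)\qquad(s\ge M).\tag{17}$$

Let $\mathcal B=\{s\in[t,3t]:N^0(s)\ne N^M(s)\}$, and write |𝓑| for its Lebesgue measure. On 𝒜 the arrival counts agree for s ≥ t. Since $N^0\ge N^M$, we then have
$$Z^M(s)-Z^0(s)=\|N^0(s)-N^M(s)\|_1 .$$
Hence, for an integer ℓ ≥ 1 and s ∈ [t, 3t],
$$1_{\mathcal B}(s)\le \big(Z^M(s)\wedge\ell\big)-\big(Z^0(s)\wedge\ell\big)+1_{\{Z^0(s)\ge\ell\}}+(\ell+1)1_{\mathcal A^c}.$$

Take expectations and integrate over [t, 3t]. By (17), the first two terms telescope and contribute at most ℓM. By (11), the third contributes at most poly·t/ℓ. Bound the fourth by (16) and take $\ell=\lceil t^{1/10}\rceil$. This gives
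$$E|\mathcal B|\le\mathrm{poly}\cdot Mt^{9/10}.\tag{18}$$

**Step 3: the clocks agree exactly.** Put $\delta=t^{-1/25}$. Call a service item *regular* if h ≥ δ and ζ + h ≤ 1/δ. We have $E(\zeta+h)^2\le3\Lambda$, so (J2) and Cauchy–Schwarz give
$$E[\zeta+h;\ \text{irregular}]\le\mathrm{poly}\cdot\sqrt\delta.$$
Let 𝓘 be the set of times in [0, 2t] at which $X^0$ is serving an irregular item. Whether an item starts by time 2t does not depend on its own map. The expected number of items started by then is at most poly·t. Therefore
$$E|\mathcal I|\le\mathrm{poly}\cdot t\sqrt\delta.\tag{19}$$

Suppose that 𝒜 holds but the systems have not merged at time 3t. Take s ∈ [t, 2t] outside 𝓑 ∪ 𝓘. All counts agree at s, so the two systems are serving the same items. They have not merged, so one of these items has different completion times in the two systems.

That item is regular. It finishes in $X^0$ by time s + 1/δ, and in $X^M$ at least δ/2 later than in $X^0$. The completion counts differ in between. Since 2/δ ≤ t, it follows that
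$$|\mathcal B\cap[s,s+2/\delta]|\ge\delta/2 .$$
By Fubini's theorem, the set of s satisfying this inequality has measure at most $4\delta^{-2}|\mathcal B|$. So on the event considered,
$$t\le|\mathcal I|+(1+4\delta^{-2})|\mathcal B|.$$
By (18), (19) and Markov's inequality, that event has probability at most
$$\mathrm{poly}\cdot\big(\sqrt\delta+M\delta^{-2}t^{-1/10}\big)\le\mathrm{poly}\cdot Mt^{-1/50}.$$
Adding (16) finishes the proof. ∎

### 5.4 Proof of Theorem 3

Give each item the weight 2ζ + h. This bounds its duration and has known mean. Its second moment is at most 4Λ, and by assumption we can sample the weight-biased law.

**Large states.** Use long blocks, with T from Lemma 3. By (12) and Chebyshev's inequality, some a = poly gives Pr(𝒞) ≤ poly/|x| for |x| ≥ 1. Also $EH\le\mathrm{poly}\cdot|x|$ and $\|H-EH\|_2\le\mathrm{poly}\cdot\sqrt{|x|}$. So (7) and (10) give
$$\|V(Y)\|_2\le\mathrm{poly}\cdot\sqrt{|x|}.$$
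Choose R = poly such that this is at most V(x)/2 whenever |x| > R. Put C = {|x| ≤ R}.

**States in C.** Choose M, t and n in turn, each a fixed power of Λ, as follows.

1. By (15), choose M so that $\Pr(\mathcal E_x(M))\ge1/2$ for all x ∈ C.
2. By Proposition 5, choose t ≥ M so that $X^0$ and $X^M$ have merged at time 3t with probability at least 3/4.
3. Choose n so that $X^0$ has fewer than n − M events by time 3t with probability at least 3/4.

The block from x runs $X^{(x)}$ until time 3t or until n events have occurred. Raise the flag if all three of the above events occur. On the flag, Lemma 4 shows that the cap is not reached and that $Y=X^0(3t)$.

The first event depends only on x and the private stacks. The other two events and $X^0(3t)$ depend only on the common and arrival stacks. So (H1) holds with ε = 1/4, where ν is the law of $X^0(3t)$ conditioned on the last two events.

Computing the block and its flag requires three simulations capped at n events. It also requires routing the initial jobs, which takes at most ΛR moves on average. Biasing an item does not change the law of the destinations, so the same cost bound holds for tilted blocks.

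**Cost.** Lemma 2 applies with at most 3d stacks. We use n + 1 in place of n, to allow for the ignored first private map. On C, both $E_xV(Y)$ and $E_xV(Y)^2$ are at most poly, because V(Y) ≤ H. Thus the hypotheses of Theorem 1(c) hold with every constant at most poly. The expected cost is therefore at most poly.

**Mixing.** By (11) and the convergence of time averages, $\int|x|\,\pi(dx)\le\mathrm{poly}$. Couple a copy started at x and a copy started from π through the same common and arrival stacks. By Lemma 4, (15) and Proposition 5, they differ at time 3t with probability at most
$$\mathrm{poly}\cdot\big((1+|x|)/M+Mt^{-1/50}\big).$$
Taking $M=t^{1/100}$ proves (9) at all times at least 3. At earlier times (9) is trivial once $c_0$ is large enough. ∎
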